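\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{A short proof of global existence for quasilinear systems of wave and Klein--Gordon equations in four space-time dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Y.~Ma's global existence theorem for coupled wave and Klein--Gordon equations in $\RR^{1+3}$, in which the null condition is imposed only on interactions among wave components. All components are placed in one hyperboloidal energy. The theorem then follows from two differential inequalities, each obtained by counting powers of a single weight in a cubic expression. The same argument bounds the energy of the Klein--Gordon components uniformly in time.
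\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns small solutions of quasilinear systems of wave and Klein--Gordon equations. An example to keep in mind is
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\Box u+u\,\Box u=\del^\alpha u\,\del_\alpha u+\del_tu\,\del_tv,\\
&\Box v+v=(\del_tu)^2 .
\end{aligned}
\right.
\end{equation}

Global existence is due to Klainerman \cite{Kl1} and Christodoulou \cite{Ch} for wave equations with the null condition, and to Klainerman \cite{Kl2} and Shatah \cite{Sh} for Klein--Gordon equations. Georgiev \cite{Ge} treated coupled systems under a strong null condition. Katayama \cite{Ka} weakened that condition considerably, for rapidly decreasing data. He used weighted $L^\infty$--$L^\infty$ estimates and a change of unknown related to normal forms.

Building on the hyperboloidal energy of Klainerman \cite{Kl2} and H\"ormander \cite{Ho}, Ma \cite{Ma} obtained the theorem considered here. The closest earlier proof, apart from his own, is in the monograph of LeFloch and Ma \cite{LM}. These proofs propagate different bounds for the two kinds of components. They also need a commutator calculus in an adapted frame and improved estimates for the second derivatives of the wave components. In \cite{LM} a Hardy inequality is used as well. Two observations make all of this unnecessary.

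The main one concerns the multiplier. Let $H_s$ be the hyperboloid $t^2-|x|^2=s^2$, and let $Z^I$ be a product of translations and boosts. In \eqref{model}, the energy of $Z^Iv$ changes at the rate
\[
2\int_{H_s}\frac st\,\del_tZ^Iv\;Z^I\big((\del_tu)^2\big)\,dx .
\]
The usual energy inequality spends the weight $s/t$ on $\del_tZ^Iv$, and the resulting bound decays only like $s^{-1}$. But $\del_tZ^Iv$ is controlled \emph{without any weight} by the mass term of the next energy. The weight can therefore go to a wave factor, and the decay becomes $s^{-3/2}$. Thus, below top order, a cubic term in the energy identity is harmless as soon as any of its three factors, the multiplier included, is of Klein--Gordon type. The terms with three wave factors are exactly those covered by the null condition. Writing $\Ec_p$ for the energy of all components with up to $p$ vector fields, we obtain
\begin{equation}\label{two}
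\Ec_3'\le Cs^{-3/2}\,\Ec_4^{3/2},
\qquad
\Ec_4'\le Cs^{-1}\,\Ec_3^{1/2}\,\Ec_4 ,
\end{equation}
and these two inequalities close at once.

The second observation is algebraic. It is classical that a symmetric null quadratic form is a multiple of the Minkowski form. So the terms $u\,\del^2u$, for which \cite{Ma} develops its second-derivative estimates, can only be of the type $u\,\Box u$. The equation itself makes them cubic.

The tools are not new. The energy, the Sobolev inequality and the two properties of null forms come from \cite{Kl1,Kl2,Ho,Ma}, and we include their proofs. Pairing a bounded lower energy with a slowly growing top energy is standard. The mass term is applied to factors of the \emph{nonlinearity} in \cite{Ma} and in later work such as \cite{Do}. Trilinear energy terms are estimated directly, in two space dimensions, in \cite{IS}. Our contribution is to apply the mass term to the multiplier and so reduce the whole theorem to \eqref{two}.

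Section~\ref{sec pre} collects the tools, Section~\ref{sec main} states the theorem, and Section~\ref{sec proof} proves it. We quote only the classical local theory of hyperbolic systems, which is recalled in Appendix~\ref{sec local}.

\section{Preliminaries}\label{sec pre}

\subsection{Notation}

Greek indices run over $0,\dots,3$, the indices $a,b$ run over $1,2,3$, and repeated indices are summed. We write $\Box=m^{\alpha\beta}\del_\alpha\del_\beta=\del_t^2-\Delta$ and
\[
r=|x|,\qquad s=\sqrt{t^2-r^2},\qquad \lambda=t/s,\qquad \Lambda'=\{r\le t-1\}.
\]
The hyperboloid $H_s$ is parametrized by $x$ and carries the measure $dx$. In $\Lambda'$ we have $1\le s\le t\le s^2$, hence
\begin{equation}\label{weights}
1\le\lambda\le t^{1/2},\qquad \lambda\,t^{-3/2}\le s^{-3/2},\qquad \lambda^2\,t^{-3/2}\le s^{-1}.
\end{equation}

The boosts are $L_a=x^a\del_t+t\del_a$. The field $\delb_a=t^{-1}L_a$ is the derivative in $x^a$ along $H_s$. With $\delb_0=0$ and the covector $\nu=(1,-x/t)$,
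\begin{equation}\label{split}
\del_\alpha=\nu_\alpha\del_t+\delb_\alpha,\qquad m^{\alpha\beta}\nu_\alpha\nu_\beta=\lambda^{-2}.
\end{equation}
The letter $Z$ stands for any of the seven fields $\del_\alpha,L_a$, and $Z^I$ for a product of $|I|$ of them in any order.

Fix $D=\mathrm{diag}(D_1,\dots,D_{n_0})$ with $D_i=0$ for $i\le j_0$ and $D_i>0$ for $i>j_0$. Let $w$ be a smooth $\RR^{n_0}$-valued function supported in $\Lambda'$. We split it as $w=(u,v)$ into its wave components ($i\le j_0$) and its Klein--Gordon components ($i>j_0$). The energy densities $e_p\ge0$ and the energies $E_p$ are defined by
\[
e_p^2=\sum_{|I|\le p}\Big(\lambda^{-2}|\del_tZ^Iw|^2+\sum_a|\delb_aZ^Iw|^2+|DZ^Iw|^2\Big),
\qquad
E_p(s)=\int_{H_s}e_p^2\,dx .
\]
Both increase with $p$. The constants in $\lesssim$ and $O(\cdot)$ depend only on the system and on the initial time.

\subsection{Energy identity}

Let $g^{\alpha\beta}=g^{\beta\alpha}$ be smooth symmetric $n_0\times n_0$ matrices. For a smooth $\RR^{n_0}$-valued function $W$ supported in $\Lambda'$, put
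\begin{align*}
\Ec(s,W)&=\int_{H_s}\Big(\del_tW\cdot g^{\alpha\beta}\nu_\alpha\nu_\beta\,\del_tW-\delb_aW\cdot g^{ab}\,\delb_bW+|DW|^2\Big)dx,\\
S[W]&=2\del_tW\cdot\big(g^{\alpha\beta}\del_\alpha\del_\beta W+D^2W\big)
+2\del_tW\cdot(\del_\alpha g^{\alpha\beta})\del_\beta W
-\del_\alpha W\cdot(\del_tg^{\alpha\beta})\del_\beta W .
\end{align*}

\begin{lemma}\label{lem energy}
We have $\displaystyle\frac{d}{ds}\Ec(s,W)=\int_{H_s}\lambda^{-1}S[W]\,dx$.
\end{lemma}

\begin{proof}
By the symmetries of $g$, we have $S[W]=\del_\alpha X^\alpha$, where
\[
X^\alpha=2\del_tW\cdot g^{\alpha\beta}\del_\beta W-\delta_0^\alpha\big(\del_\beta W\cdot g^{\beta\gamma}\del_\gamma W-|DW|^2\big).
\]
By \eqref{split}, the flux density $\nu_\alpha X^\alpha$ is the integrand of $\Ec(s,W)$. Apply the divergence theorem between two hyperboloids, with $dt\,dx=\lambda^{-1}ds\,dx$.
\end{proof}

\subsection{Commutators}

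Each $Z$ commutes with $\Box$, and
\begin{equation}\label{comm}
[L_a,\del_t]=-\del_a,\qquad [L_a,\del_b]=-\delta_{ab}\del_t .
\end{equation}
A \emph{factor of order $p$} is a component of $\del_\alpha Z^Jw$ or of $Z^Jv$ with $|J|\le p$. It is a \emph{Klein--Gordon factor} if it is built from a component of $v$. Since $\del_\beta$ is one of the fields $Z$, the components of $\del_\alpha\del_\beta Z^Jw$ are factors of order $|J|+1$. By \eqref{comm}, $Z$ maps a factor of order $p$ to a linear combination of factors of order $p+1$ built from the same component.

The definition of $e_p$ and \eqref{split} give
\begin{align}
&\text{every factor of order $p$ is } O(\lambda e_p),\label{any}\\
&\text{every Klein--Gordon factor of order $p$ is } O(e_{p+1}),\label{mass}\\
&|Z^Jw|\lesssim t\,e_{|J|-1}\quad\text{for } |J|\ge1.\label{plain}
\end{align}
Here \eqref{mass} comes from the mass term. For \eqref{plain}, the leftmost field in $Z^J$ is either $t\delb_a$ or $\del_\alpha$, and $\lambda\le t$.

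\subsection{Null conditions}

A constant tensor $T$ is \emph{null} if its symbol $T(\xi)=T^{\alpha_1\dots\alpha_d}\xi_{\alpha_1}\cdots\xi_{\alpha_d}$ vanishes on the cone $m^{\alpha\beta}\xi_\alpha\xi_\beta=0$. A \emph{null form} is a product of first or second derivatives of some functions, with all derivative indices contracted against a null tensor. An example is $T^{\alpha\beta\gamma}\del_\gamma\phi\,\del_\alpha\del_\beta\psi$.

\begin{lemma}\label{lem null}
\textup{(i)} Applying $Z$ to a null form gives the terms in which one of its functions $\phi$ is replaced by $Z\phi$, plus a null form of the same shape in the original functions.

\textup{(ii)} A null form in components of the functions $Z^Jw$, made of three factors of orders $p,q,l$, is $O(\lambda^2e_pe_qe_l)$.
\end{lemma}

\begin{proof}
(i) For $Z=\del_\alpha$ there is no extra term. For $Z=L_a$, by \eqref{comm}, the extra term has symbol $-(\xi_a\del_{\xi_0}+\xi_0\del_{\xi_a})T(\xi)$. This vanishes on the cone, because the vector field in parentheses is tangent to the cone.

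(ii) By \eqref{split},
\[
\del_\alpha\phi=\nu_\alpha\del_t\phi+\delb_\alpha\phi,\qquad
\del_\alpha\del_\beta\phi=\nu_\alpha\nu_\beta\del_t^2\phi+\big(\nu_\alpha\delb_\beta\del_t\phi+\delb_\alpha\del_\beta\phi\big).
\]
This splits a factor of order $p$ into a leading part $O(\lambda e_p)$ and a remainder $O(e_p)$. Every product containing a remainder obeys the claimed bound. The product of the three leading parts is $O(|T(\nu)|\lambda^3e_pe_qe_l)$. Write $x=r\omega$ with $|\omega|=1$. Since $T(1,-\omega)=0$, we have $|T(\nu)|\lesssim1-r/t\le\lambda^{-2}$.
\end{proof}

\subsection{Decay estimates}

\begin{lemma}\label{lem decay}
On $H_s$ we have $e_p\lesssim t^{-3/2}E_{p+2}^{1/2}$ for $p\le2$, and $|w|\lesssim E_2^{1/2}$.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)\in H_s$, and let $\Omega$ be the part of $H_s$ where $|x-x_0|\le t_0/2$. On $\Omega$ we have $t_0/2\le t\le3t_0/2$. Since $t\delb_a=L_a$ and $t^2\delb_a\delb_b=L_aL_b-(x^a/t)L_b$, the rescaled embedding $H^2\subset L^\infty$ on a ball gives
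\[
t_0^3\,|f(t_0,x_0)|^2\lesssim\sum_{|J|\le2}\int_\Omega|L^Jf|^2\,dx .
\]
Take for $f$ the functions $(s/t_0)\del_tZ^Iw$, $t_0^{-1}L_aZ^Iw$ and $DZ^Iw$ with $|I|\le p$. By \eqref{comm} and \eqref{any}, each satisfies $|L^Jf|\lesssim e_{p+2}$ on $\Omega$. This proves the first bound. For the second, integrate $|\delb_aw|\lesssim(s^2+r^2)^{-3/4}E_2^{1/2}$ radially along $H_s$, starting outside the support of $w$.
\end{proof}

\section{Main result}\label{sec main}

Fix $s_0>1$ and consider, for $1\le i\le n_0$, the problem
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\Box w_i+G_i^{j\alpha\beta}(w,\del w)\,\del_\alpha\del_\beta w_j+D_i^2w_i=F_i(w,\del w),\\
&w(s_0,\cdot)=w^{(0)},\qquad \del_tw(s_0,\cdot)=w^{(1)} .
\end{aligned}
\right.
\end{equation}
The nonlinear terms have constant coefficients:
\begin{align*}
G_i^{j\alpha\beta}&=A_i^{j\alpha\beta\gamma k}\del_\gamma w_k+B_i^{j\alpha\beta k}w_k,\\
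F_i&=P_i^{\alpha\beta jk}\del_\alpha w_j\del_\beta w_k+Q_i^{\alpha jk}w_k\del_\alpha w_j+R_i^{jk}w_jw_k .
\end{align*}
The hypotheses are those of \cite{Ma}. The first is the symmetry that makes the system hyperbolic,
\begin{equation}\label{sym}
G_i^{j\alpha\beta}=G_j^{i\alpha\beta}=G_i^{j\beta\alpha}.
\end{equation}
The second is the null condition among wave components:
\begin{equation}\label{null}
A_i^{j\alpha\beta\gamma k},\quad B_i^{j\alpha\beta k},\quad P_i^{\alpha\beta jk}\quad\text{are null tensors whenever } i,j,k\le j_0 .
\end{equation}
The third restricts the undifferentiated wave components. For all $i$ and all $k\le j_0$,
\begin{equation}\label{nou}
B_i^{j\alpha\beta k}=0\quad\text{for } j>j_0,\qquad
Q_i^{\alpha jk}=R_i^{jk}=R_i^{kj}=0\quad\text{for all } j .
\end{equation}

\begin{theorem}\label{thm}
Assume \eqref{sym}--\eqref{nou}. There are $\varepsilon_0,C>0$ with the following property. Let $w^{(0)},w^{(1)}$ be smooth and supported in $\{|x|\le s_0-1\}$, with
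\[
\varepsilon:=\|w^{(0)}\|_{H^5}+\|w^{(1)}\|_{H^4}\le\varepsilon_0 .
\]
Then \eqref{system} has a unique smooth solution on $[s_0,\infty)\times\RR^3$. It is supported in $\Lambda'$, and for all $s\ge s_0$,
\[
E_3(s)\le C\varepsilon^2,\qquad E_4(s)\le C\varepsilon^2s^{C\varepsilon}.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{Ma}, where $s_0=B+1$ and the bound on $E_3$ is asserted for the wave components. Condition \eqref{sym} is imposed there in Section~2.2. The radius of the support is printed as $B+1$ in Section~3 of \cite{Ma}. Its introduction and appendix, like \cite{LM}, have the radius $B$ that places the solution in $\Lambda'$. Any compactly supported data can be put in this position by a translation in $t$.
\end{remark}

\begin{remark}
We use four vector fields, as \cite{Ma} does, while \cite[Theorem 1.2.1]{LM} assumes smallness in $H^6\times H^5$. Our bound on $E_3$ includes the Klein--Gordon components, so Lemma~\ref{lem decay} also gives the linear decay rate $|v|\lesssim\varepsilon t^{-3/2}$.
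\end{remark}

\section{Proof of main result}\label{sec proof}

\subsection{Structure of the proof}

The first three parts take place on one fixed hyperboloid. Part one rewrites the system and draws the consequences of the smallness of $E_3$. Part two disposes of the terms $u\,\Box u$. Part three proves \eqref{two}, and the last part integrates these inequalities.

\subsection{Part one -- Reduction and energy assumption}

Let $k\le j_0$. By \eqref{nou} and \eqref{sym}, the tensor $B^{\alpha\beta}=B_i^{j\alpha\beta k}$ vanishes unless $i,j\le j_0$, and in that case it is symmetric and null. Evaluating its symbol at $(1,\pm\omega)$, $|\omega|=1$, gives $B^{0a}=0$ and $B^{ab}=-B^{00}\delta^{ab}$. Thus $B^{\alpha\beta}=B^{00}m^{\alpha\beta}$. In matrix notation,
\[
g^{\alpha\beta}:=m^{\alpha\beta}\Id+G^{\alpha\beta}=m^{\alpha\beta}M+h^{\alpha\beta}.
\]
Here $M-\Id$ is linear in $u$ and vanishes outside the wave block, while $h^{\alpha\beta}$ is linear in $(\del w,v)$, that is, in the factors of order $0$. By \eqref{nou}, $F$ is quadratic in the same factors. Since $MD^2=D^2$, the system reads
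\begin{equation}\label{reduced}
M(\Box+D^2)w=N,\qquad N:=F-h^{\alpha\beta}\del_\alpha\del_\beta w .
\end{equation}
With this choice of $g$, set $\Ec_p(s)=\sum_{|I|\le p}\Ec(s,Z^Iw)$.

Let $w$ be a smooth solution supported in $\Lambda'$. Our only assumption on the hyperboloid $H_s$ is
\begin{equation}\label{assume}
E_3(s)\le\eta^2,
\end{equation}
where $\eta\le1$ is a small constant. The implied constants below do not depend on $\eta$. Lemma~\ref{lem decay}, together with \eqref{plain}, \eqref{any} and \eqref{weights}, gives
\begin{equation}\label{small}
e_1\lesssim\eta\,t^{-3/2},\qquad |Z^Jw|\lesssim\eta\quad(|J|\le2),\qquad \lambda^2|h^{\alpha\beta}|\lesssim\lambda^3e_0\lesssim\eta .
\end{equation}
Since $\lambda^2g^{\alpha\beta}\nu_\alpha\nu_\beta=M+\lambda^2h^{\alpha\beta}\nu_\alpha\nu_\beta$, it follows that
\begin{equation}\label{hyp}
M=\Id+O(\eta),\qquad \lambda^2g^{\alpha\beta}\nu_\alpha\nu_\beta=\Id+O(\eta),\qquad g^{\alpha\beta}=m^{\alpha\beta}\Id+O(\eta).
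\end{equation}
So, for small $\eta$, the matrix $M^{-1}$ is bounded and
\begin{equation}\label{equiv}
\tfrac12E_p\le\Ec_p\le2E_p .
\end{equation}

\subsection{Part two -- The commuted equation}

Let $W=Z^Iw$ with $|I|\le4$. Apply $MZ^IM^{-1}$ to \eqref{reduced} and add $h^{\alpha\beta}\del_\alpha\del_\beta W$ to both sides. This gives
\[
g^{\alpha\beta}\del_\alpha\del_\beta W+D^2W=f_I+\rho_I,
\]
where
\[
f_I=Z^IF-[Z^I,h^{\alpha\beta}\del_\alpha\del_\beta]w,\qquad \rho_I=M\,[Z^I,M^{-1}]\,N .
\]

\begin{lemma}\label{lem rho}
Under \eqref{assume}, we have $|\rho_I|\lesssim\lambda\,(e_1e_4+e_2e_3)$.
\end{lemma}

\begin{proof}
The function $\rho_I$ is a sum of terms $M(Z^JM^{-1})Z^KN$ with $|J|\ge1$ and $|J|+|K|\le4$. By the chain rule, $Z^JM^{-1}$ is a sum of products $Z^{J_1}u\cdots Z^{J_d}u$ with bounded coefficients, where the $|J_i|$ are positive and add up to $|J|$. At most one $|J_i|$ exceeds $2$. We use \eqref{plain} for the largest and \eqref{small} for the others, and get $|Z^JM^{-1}|\lesssim t\,e_{|J|-1}$.

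Next, $Z^KN$ is a combination of products of two factors whose orders add up to at most $|K|+1$. By \eqref{any},
\[
|\rho_I|\lesssim\lambda^2\,t\sum_{p+q+l\le4}e_pe_qe_l .
\]
In each term the smallest index is at most $1$, and $t\,e_1\lesssim t^{-1/2}\le\lambda^{-1}$. The product of the other two densities is at most $e_1e_4+e_2e_3$.
\end{proof}

\subsection{Part three -- The two differential inequalities}

\begin{lemma}\label{lem key}
Under \eqref{assume},
\begin{align}
|S[Z^Iw]|&\lesssim\lambda^3\,(e_1e_4+e_2e_3)\,e_4&&\text{for }|I|\le4,\label{top}\\
|S[Z^Iw]|&\lesssim\lambda^2\,e_2\,e_4^2&&\text{for }|I|\le3.\label{low}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem rho} and \eqref{any}, the term $2\del_tW\cdot\rho_I$ obeys both bounds. The rest of $S[W]$ is
\begin{equation}\label{cubic}
2\del_tW\cdot f_I+2\del_tW\cdot(\del_\alpha G^{\alpha\beta})\del_\beta W-\del_\alpha W\cdot(\del_tG^{\alpha\beta})\del_\beta W .
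\end{equation}
The entries of $\del G$ are combinations of factors of order $1$. The terms of $f_I$ are products of two factors of orders $p,q\le|I|$ with $p+q\le|I|+1$, because $h^{\alpha\beta}\del_\alpha\del_\beta Z^Iw$ cancels in the commutator. Hence \eqref{cubic} is a combination, with constant coefficients, of products of three factors of orders
\[
(1,4,4)\ \text{ or }\ (2,3,4)\quad\text{if }|I|\le4,
\qquad\quad
(1,3,3)\ \text{ or }\ (2,2,3)\quad\text{if }|I|\le3 .
\]
Applying \eqref{any} to all three factors proves \eqref{top}. For \eqref{low}, let $|I|\le3$. There are two cases.

\emph{Products containing a Klein--Gordon factor.} Apply \eqref{mass} to one such factor, which may be the multiplier $\del_tW_i$, and apply \eqref{any} to the other two. This costs $\lambda^2$ and raises one index by $1$. After one entry of $(1,3,3)$ or $(2,2,3)$ is raised, all entries are at most $4$ and one is still at most $2$. So the product is $O(\lambda^2e_2e_4^2)$.

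\emph{Products of three wave factors.} Up to constants, these make up the following expressions, with $i,j,k\le j_0$:
\begin{gather*}
\del_tW_i\;Z^I\big(P_i^{\alpha\beta jk}\del_\alpha w_j\del_\beta w_k\big),
\qquad
\del_tW_i\;\big[Z^I,A_i^{j\alpha\beta\gamma k}\del_\gamma w_k\,\del_\alpha\del_\beta\big]w_j,\\
\big(A_i^{j\alpha\beta\gamma k}\del_\alpha\del_\gamma w_k+B_i^{j\alpha\beta k}\del_\alpha w_k\big)\,\del_tW_i\,\del_\beta W_j,\\
\big(A_i^{j\alpha\beta\gamma k}\del_t\del_\gamma w_k+B_i^{j\alpha\beta k}\del_tw_k\big)\,\del_\alpha W_i\,\del_\beta W_j .
\end{gather*}
The extra $\del_t$ in each of them only multiplies the symbol by $\xi_0$. By \eqref{null} and Lemma~\ref{lem null}(i), each is therefore a sum of null forms whose factors have orders $(1,3,3)$ or $(2,2,3)$. Lemma~\ref{lem null}(ii) shows that they are $O(\lambda^2e_2e_4^2)$.
\end{proof}

By Lemma~\ref{lem decay} and \eqref{weights}, for $p\le2$ we have $\lambda e_p\lesssim s^{-3/2}E_{p+2}^{1/2}$ and $\lambda^2e_p\lesssim s^{-1}E_{p+2}^{1/2}$. Lemmas~\ref{lem energy} and~\ref{lem key} and the Cauchy--Schwarz inequality now give
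\begin{align*}
\Ec_3'&\lesssim\int_{H_s}(\lambda e_2)\,e_4^2\,dx\lesssim s^{-3/2}E_4^{3/2},\\
\Ec_4'&\lesssim\int_{H_s}\big((\lambda^2e_1)\,e_4^2+(\lambda^2e_2)\,e_3e_4\big)\,dx\lesssim s^{-1}E_3^{1/2}E_4 .
\end{align*}
In view of \eqref{equiv}, this proves \eqref{two} at every $s$ at which \eqref{assume} holds.

\subsection{Last part -- Bootstrap argument}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix $\eta$ so small that the preceding parts apply and that \eqref{assume} and \eqref{two} imply $\Ec_4'\le\Ec_4/(6s)$. By Lemma~\ref{lem local}(i), for small $\varepsilon$ the solution exists slightly beyond $H_{s_0}$, and $E_4(s_0)\lesssim\varepsilon^2$. Let $[s_0,s^*)$ be the largest interval on which it exists and satisfies \eqref{assume}. For small $\varepsilon$ we have $s^*>s_0$.

On this interval, integration gives $E_4(s)\lesssim\varepsilon^2s^{1/6}$. The first inequality in \eqref{two} then gives
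\[
E_3(s)\lesssim\varepsilon^2+\varepsilon^3\int_{s_0}^\infty\tau^{-5/4}\,d\tau\lesssim\varepsilon^2 .
\]
If $\varepsilon_0$ is small, then $E_3\le\eta^2/2$ on $[s_0,s^*)$. Lemma~\ref{lem local}(ii) and the continuity of $E_3$ force $s^*=\infty$. The solution is thus defined on all of $\Lambda'\cap\{t\ge s_0\}$, and it is zero outside $\Lambda'$. Inserting $E_3\lesssim\varepsilon^2$ in the second inequality of \eqref{two} gives $E_4\lesssim\varepsilon^2s^{C\varepsilon}$. Finally, $G$ is small everywhere, so local uniqueness in the variables $(t,x)$ applies at every time.
\end{proof}

\appendix
\section{Local existence and continuation}\label{sec local}

We first state the classical theory that we use. Consider a system $\tilde g^{\alpha\beta}\del_\alpha\del_\beta w=f$ on a torus, with time variable $\tau$. Suppose that $f$ and the symmetric matrices $\tilde g^{\alpha\beta}=\tilde g^{\beta\alpha}$ are smooth functions of $(\tau,x,U)$, where $U=(w,\del w)$. Let $\mathcal O$ be the open set on which $\tilde g^{00}$ and the block matrix $(-\tilde g^{ab})$ are positive definite. On $\mathcal O$, with $y_\alpha=\del_\alpha w$, the system takes the symmetric hyperbolic form
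\[
\del_0w=y_0,\qquad
\tilde g^{00}\del_0y_0+2\tilde g^{0a}\del_ay_0+\tilde g^{ab}\del_ay_b=f,\qquad
-\tilde g^{ab}(\del_0y_b-\del_by_0)=0 .
\]
The following facts are standard; see \cite{Kato}, \cite[Chapter 2]{Maj} and \cite[Chapter 16]{Ta}.
\begin{itemize}
\item[(a)] Smooth data with values in $\mathcal O$ have a unique local smooth solution. It continues as long as $(\tau,x,U)$ stays in a compact subset of $\mathcal O$ and $U$ stays bounded in $C^1$.
\item[(b)] Suppose that $U=0$ is a solution with values in $\mathcal O$ on a given compact time interval. Then smooth data for $U$ of sufficiently small $H^4$ norm $\varepsilon$ have a smooth solution on that interval, with $\|U(\tau)\|_{H^4}\le C\varepsilon$.
\end{itemize}

We apply this to \eqref{system} with $\tau=t$ and with $\tau=s$. In the coordinates $(s,x)$ we have $\del_\alpha=\lambda\nu_\alpha\del_s+\delb_\alpha$, so that
\[
\tilde g^{00}=\lambda^2g^{\alpha\beta}\nu_\alpha\nu_\beta,\qquad \tilde g^{ab}=g^{ab}.
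\]
Hence \eqref{hyp} gives the required positivity, uniformly, in both coordinate systems.

On a bounded interval of $t$ or $s$, the cone $\Lambda'$ lies over a bounded set of $x$. We replace the explicit $x$ in the coefficients by $\chi(x)x$, where the cutoff $\chi$ equals $1$ near that set, and work on a large torus. A smooth solution satisfies $|\widetilde\Box w|\le C(|w|+|\del w|)$ on compact sets, where $\widetilde\Box$ is a scalar linear wave operator equal to $\Box$ near $\Lambda'$. By finite speed of propagation for $\widetilde\Box$, the support remains in $\Lambda'$. The cutoff therefore has no effect.

\begin{lemma}\label{lem local}
Let $\eta$ be fixed as in Section~\ref{sec proof}.

\textup{(i)} For small $\varepsilon$, the problem \eqref{system} has a smooth solution, supported in $\Lambda'$, from $\{t=s_0\}$ to slightly beyond $H_{s_0}$. It satisfies $E_4(s_0)\lesssim\varepsilon^2$.

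\textup{(ii)} If the solution exists and satisfies \eqref{assume} for $s_0\le s<s^*<\infty$, then it extends smoothly beyond $H_{s^*}$.
\end{lemma}

\begin{proof}
(i) The part of $\Lambda'$ between $\{t=s_0\}$ and $H_{s_0}$ lies in the slab $s_0\le t\le s_0^2$. By (b), the solution exists on this slab. Using the equation to express time derivatives, we get $\|\del^\mu w(t)\|_{L^2}\lesssim\varepsilon$ for all space-time derivatives with $|\mu|\le5$. Hence $|\del^\mu w|\lesssim\varepsilon$ for $|\mu|\le3$. In this part of $\Lambda'$ the weight $\lambda$ and the coefficients of the fields $Z$ are bounded. In particular \eqref{hyp} holds there, and \eqref{equiv} holds at $s_0$, once $\varepsilon$ is small.

For $W=Z^Iw$ with $|I|\le4$, we have
\[
g^{\alpha\beta}\del_\alpha\del_\beta W+D^2W=Z^IF-[Z^I,G^{\alpha\beta}\del_\alpha\del_\beta]w .
\]
So each term of $S[W]$ is a bounded multiple of a product of three derivatives of $w$ of order at most $5$, one of which has order at most $3$. Thus $|S[W]|\lesssim\varepsilon\sum_{|\mu|\le5}|\del^\mu w|^2$. Integrating $\del_\alpha X^\alpha=S[W]$ between $\{t=s_0\}$ and $H_{s_0}$ gives $\Ec_4(s_0)\lesssim\varepsilon^2$.

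Now (a), with $\tau=s$, continues the solution from its Cauchy data on $H_{s_0}$. The two pieces join smoothly, because $\tilde g^{00}$ is invertible and so the Cauchy data determine all derivatives on $H_{s_0}$.

(ii) For $s<s^*$ the weights $t$ and $\lambda$ are bounded in $\Lambda'$. So \eqref{small} and \eqref{any} bound $w$ in $C^2$, and \eqref{hyp} keeps $(s,x,U)$ in a compact subset of $\mathcal O$. The claim follows from (a).
\end{proof}

\end{document}
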